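\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tdis}{t_{\mathrm{dis}}}
\newcommand{\osc}{\|U\|_{\mathrm{osc}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Rates for Langevin Dynamics with a Sobolev Mixing Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the overdamped Langevin equation on $\T^d$ with an added exponentially mixing drift $v$, of amplitude $A$, that preserves the Gibbs measure $\mu$. The known convergence bounds depend on the Lipschitz norm of $v$. We replace this norm by $\|\nabla v\|_{L^p(\mu)}$, for any $p>1$. From a warm start the process converges in time $O(\ln^2A/A)$. From the worst start it converges in time $O((\ln^2A/A)^{2p/(2p+d)})$, and this is optimal, including the logarithm, for all $1<p<\infty$ and $d\ge2$. We also show that the known mixing time bound $O(\ln^3A/A)$ for Lipschitz drifts is optimal.

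Finally, for every $C^2$ potential we construct a drift whose size in $W^{1,1}(\mu)$ is polynomial in the inverse temperature, and for which the convergence time from a warm start is bounded uniformly at low temperature.
\end{abstract}
\maketitle

\section{Introduction}

Many computations in statistics and physics require samples from a Gibbs measure
\[
d\mu=\rho_\infty\,dx,\qquad \rho_\infty=Z^{-1}e^{-U/\kappa}.
\]
The overdamped Langevin equation produces such samples without knowledge of $Z$. When $U$ has several wells, however, the time it needs is exponential in $1/\kappa$. A classical remedy is to add a drift that leaves $\mu$ invariant \cite{HHS}. Christie, Feng, Iyer and Novikov \cite{CFIN} proposed a mixing drift of large amplitude $A$, and studied
\begin{equation}\label{e:X}
dX_t=Av_{At}(X_t)\,dt-\nabla U(X_t)\,dt+\sqrt{2\kappa}\,dW_t\quad\text{on }\T^d,
\end{equation}
where
\begin{equation}\label{e:mp}
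\nabla\cdot(\rho_\infty v)=0 .
\end{equation}
Their main result \cite[Theorem 1.1]{CFIN} bounds the dissipation time $\tdis$ and the mixing time $\tmix$ of $X$ (see Section~\ref{s:main} for definitions). If $v$ is Lipschitz and its flow mixes at rate $De^{-\gamma t}$, then for small $\kappa$ and large $A$,
\begin{gather}
\tdis\le\frac{C\|\nabla v\|_{L^\infty}}{\gamma^2A}\Big(1+\ln^2\frac{D\gamma^2A}{\kappa\|\nabla v\|_{L^\infty}}\Big),\label{e:old1}\\
\tmix\le Cd\Big(1+\frac{\osc}{\kappa}-\ln(\kappa\tdis)\Big)\tdis ,\label{e:old2}
\end{gather}
where $\osc=\max U-\min U$.

For the Lebesgue measure, bounds like \eqref{e:old1} were proved in \cite{FI,CDE}, following \cite{CKRZ}, and refined in \cite{CIRS}. All of them use the Lipschitz norm, and the examples in \cite{CIRS} show that it cannot be replaced by $\|v\|_{L^\infty}$. For Sobolev drifts, the general results we know of \cite{BN,Seis} go in the opposite direction: they limit how fast dissipation can be. Other recent uses of flows in sampling appear in \cite{FLLX,GHT}.

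At low temperature the Lipschitz norm is a poor measure of size. A drift that carries mass between wells at a reasonable rate must be exponentially large between them, where $\mu$ is exponentially small (Remark~\ref{r:barrier}). Our first result needs only an average of $|\nabla v|$ with respect to $\mu$. Throughout, $d\ge2$, $U\in C^2(\T^d)$, and
\[
p'=\frac p{p-1},\qquad r_0=\min\Big\{\frac14,\frac{\kappa}{\|\nabla U\|_{L^\infty}}\Big\}.
\]
We write $\varphi_t$ for the density of the law of $X_t$ with respect to $\mu$.

\begin{theorem}\label{t:main}
Let $1<p\le\infty$ and $\kappa>0$. Let $v$ be a bounded vector field satisfying \eqref{e:mp}, and let $L\ge\gamma$ be such that
\[
\sup_{t\ge0}\|\nabla v_t\|_{L^p(\mu)}\le L .
\]
Suppose the flow of $v$ mixes at rate $De^{-\gamma t}$. There is a constant $C=C(d)$ such that the following hold for all $A\ge\kappa/(Lr_0^2)$, with
\begin{equation}\label{e:T}
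T=\frac{C(p')^3L}{\gamma^2A}\Big(1+\ln_+^2\frac{D\gamma^2A}{\kappa L}\Big).
\end{equation}
\begin{enumerate}
\item For all $s\ge0$ and $t\ge T$,
\begin{equation}\label{e:warm}
\|\varphi_{s+t}-1\|_{L^1(\mu)}\le2\Big(1+\frac t{pT}\Big)^{-p/2}\|\varphi_s-1\|_{L^2(\mu)} .
\end{equation}
\item For every $r\in(0,r_0]$,
\begin{equation}\label{e:cold}
\frac{\tdis}3\le\tmix\le\frac{r^2}\kappa+pT\Big[\big(Ce^{\osc/\kappa}r^{-d}\big)^{1/p}-1\Big].
\end{equation}
\end{enumerate}
When $p=\infty$, read $(1+z/p)^{-p/2}$ as $e^{-z/2}$ and $p(z^{1/p}-1)$ as $\ln z$. In this case we also have $\tdis\le2T$.
\end{theorem}

We call a start \emph{warm} if $\|\varphi_s\|_{L^2(\mu)}=O(1)$. For such starts, \eqref{e:warm} gives the time scale in \eqref{e:old1} with $L^\infty$ replaced by $L^p(\mu)$. For arbitrary starts, choose $r=T^{p/(2p+d)}$ in \eqref{e:cold}, where the exponent is $1/2$ if $p=\infty$. As $A\to\infty$ this gives
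\begin{equation}\label{e:rates}
\tmix=O\Big(\Big(\frac{\ln^2A}A\Big)^{\frac{2p}{2p+d}}\Big)\quad(p<\infty),\qquad
\tmix=O\Big(\frac{\ln^3A}A\Big)\quad(p=\infty).
\end{equation}
Thus the case $p=\infty$ recovers the rates in \eqref{e:old1}--\eqref{e:old2}. The constant in \eqref{e:T} is polynomial in $d$, whereas the one in \eqref{e:old1} does not depend on $d$.

Particular flows do better than \eqref{e:rates}, and have dissipation time $O(\ln A/A)$ (see for instance \cite{ELM}). Our second result shows that neither rate in \eqref{e:rates} can be improved in general.

\begin{theorem}\label{t:sharp}
Let $d\ge2$, $1<p\le\infty$, $U=0$ and $\kappa=1$. There are $c>0$ and a vector field $v$, independent of $A$, which satisfies the hypotheses of Theorem~\ref{t:main}, such that for all sufficiently large $A$,
\[
3\tmix\ge\tdis\ge c\Big(\frac{\ln^2A}A\Big)^{\frac{2p}{2p+d}}\quad(p<\infty),\qquad
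\tmix\ge c\,\frac{\ln^3A}A\quad(p=\infty).
\]
\end{theorem}

We now turn to the dependence on $\kappa$. Guided by a discrete time example, the authors of \cite{CFIN} suggested looking for drifts of polynomial size with $\gamma$ of order one and $D=e^{O(1/\kappa)}$. Such drifts exist when size is measured as in Theorem~\ref{t:main}.

\begin{theorem}\label{t:poly}
There are $\gamma=\gamma(d)>0$ and $C=C(U,d)$ with the following property. For every $\kappa\in(0,1]$ there is a Lipschitz field $v$ satisfying \eqref{e:mp} whose flow mixes at rate $e^{C/\kappa}e^{-\gamma t}$, and for which
\[
\sup_{t\ge0}\big(\|v_t\|_{L^{1+\kappa}(\mu)}+\|\nabla v_t\|_{L^{1+\kappa}(\mu)}\big)\le C\kappa^{-d}.
\]
For this field and $A=\kappa^{-d-5}$,
\[
\|\varphi_{s+t}-1\|_{L^1(\mu)}\le Ct^{-1/2}\|\varphi_s-1\|_{L^2(\mu)}\qquad\text{for all }s\ge0,\ t>0.
\]
\end{theorem}

\begin{remark}\label{r:barrier}
A standard bottleneck argument shows that \eqref{e:old1} cannot give this conclusion. Suppose $U$ has two nondegenerate global minima and $\kappa$ is small. A fixed cutoff function $f$ around one minimum satisfies $\operatorname{Var}_\mu f\ge c\kappa^{d/2}$ and $\|\nabla f\|_{L^2(\mu)}\le e^{-c/\kappa}$. Comparing $f$ with its transport by the flow gives
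\[
\operatorname{Var}_\mu f\le De^{-\gamma t}\|\nabla f\|_{L^2(\mu)}^2+t\|v\|_{L^\infty}\|\nabla f\|_{L^2(\mu)} .
\]
Hence every field with the mixing rate in Theorem~\ref{t:poly} has $\|v\|_{L^\infty}\ge e^{c'/\kappa}$. Moreover $\|v\|_{L^\infty}\le C\|\nabla v\|_{L^\infty}$, because $v\cdot\nabla U=\kappa\nabla\cdot v$ and the values of $\nabla U$ span $\R^d$. So the right side of \eqref{e:old1} is exponentially large whenever $A$ is polynomial in $1/\kappa$.
\end{remark}

The proof of \eqref{e:old1} uses an $H^1$ energy estimate, which requires $\nabla v\in L^\infty$. We work with trajectories instead. Along each trajectory of $v$ we cut time into intervals on which the diffusion stays close to it, and we count these intervals. The closeness comes from a maximal function estimate, as in the work of Crippa and De Lellis \cite{CDL}. The examples in Theorem~\ref{t:sharp} build on an idea from \cite{CIRS}: a rapidly oscillating shear moves deterministic trajectories, but is averaged out by the noise.

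Three questions remain open.
\begin{enumerate}
\item We do not know whether an analog of Theorem~\ref{t:main} holds at $p=1$. For Lipschitz $v$, interpolation allows the $L^1(\mu)$ norm in \eqref{e:T}, at the price of taking $p'=2+\ln(\|\nabla v\|_{L^\infty}/\sup_t\|\nabla v_t\|_{L^1(\mu)})$. The related mixing estimate of \cite{CDL} is false at $p=1$ \cite{BC}.
\item The fields in Theorem~\ref{t:sharp} are not periodic in time. Are the rates also optimal among periodic fields?
\item The field in Theorem~\ref{t:poly} is built from marginals of $\mu$, so it does not by itself give an algorithm. Does an easily computed field have the same properties?
\end{enumerate}

\subsection*{Plan of this paper}
Section~\ref{s:main} reduces Theorem~\ref{t:main} to an energy decay estimate and a bound on the transition density. These are proved in Sections~\ref{s:decay} and~\ref{s:density}. Section~\ref{s:poly} constructs a mixing flow and proves Theorem~\ref{t:poly}. Section~\ref{s:sharp} modifies this flow near a point to prove Theorem~\ref{t:sharp}.

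\section{Convergence bounds (Theorem \ref{t:main})}\label{s:main}

\subsection{Mixing rates}
Let $\T^d=\R^d/\mathbb Z^d$, and let $|x-y|$ be the distance on $\T^d$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu)$. By \cite{DL}, a field as in Theorem~\ref{t:main} has an almost everywhere defined flow $\Phi_{s,t}$, which preserves $\mu$. The flow \emph{mixes at rate} $De^{-\gamma t}$ if
\begin{equation}\label{e:mix}
\langle f\circ\Phi_{s,s+t},g\rangle\le De^{-\gamma t}\|\nabla f\|\,\|\nabla g\|
\end{equation}
for all $s,t\ge0$ and all $f,g\in H^1$ of $\mu$-mean zero.

\subsection{Dissipation and mixing times}
It is convenient to put $\nu=\kappa/A$ and $Y_t=X_{t/A}$, so that
\begin{equation}\label{e:Y}
dY_t=v_t(Y_t)\,dt-A^{-1}\nabla U(Y_t)\,dt+\sqrt{2\nu}\,dW_t .
\end{equation}
The drift is bounded, so this equation has a unique strong solution \cite{Ver}. Let $P_{s,t}f(x)=\E[f(Y_t)\mid Y_s=x]$.

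As in \cite{CFIN}, $\tdis$ is the infimum of all $t$ such that $\|P_{s,s+At}f\|\le\|f\|/2$ for every $s\ge0$ and every mean-zero $f$. Likewise, $\tmix$ is the infimum of all $t$ such that $\|\varphi_{s+t}-1\|_{L^1(\mu)}\le1/2$ for every $s\ge0$ and every starting point $X_s$. One always has $\tdis\le3\tmix$; the proof in \cite[Section 4.1]{CFIN} uses only the Markov property and invariance of $\mu$.

We use two standard consequences of \eqref{e:mp}. First, $\theta_t=P_{t,t_1}f$ satisfies
\begin{equation}\label{e:energy}
\|\theta_{t'}\|^2-\|\theta_t\|^2=2\nu\int_t^{t'}\|\nabla\theta_s\|^2\,ds\qquad(t\le t'\le t_1).
\end{equation}
Second, taking the $L^2(\mu)$ adjoint of the generator only changes the sign of $v$. So if $Y$ starts with law $\mu$, its time reversal solves \eqref{e:Y} with $v$ replaced by the time reversal of $-v$.

Theorem~\ref{t:main} follows from the next two results.

\begin{proposition}\label{p:decay}
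Under the hypotheses of Theorem~\ref{t:main}, let
\[
\tau=\frac1\gamma\Big(1+\ln_+\frac{D\gamma^2}{\nu L}\Big),\qquad N=C(p')^3L\tau,
\]
with $C=C(d)$ sufficiently large. If $f$ has mean zero and $|f|\le1$, then
\[
\|f\|^2-\|P_{s,s+2\tau}f\|^2\ge N^{-1}\|f\|^{2+2/p}\qquad\text{for all }s\ge0 .
\]
\end{proposition}

\begin{lemma}\label{l:density}
For every starting point $X_s$ and every $r\in(0,r_0]$,
\[
\|\varphi_{s+r^2/\kappa}\|^2\le C(d)\,e^{\osc/\kappa}r^{-d}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{t:main}}
We iterate Proposition~\ref{p:decay} in the manner of Liggett \cite{Lig}. Let $f$ have mean zero with $|f|\le1$, and put $y_n=\|P_{t_1-2n\tau,t_1}f\|^2$. Then $y_0\le1$ and $y_n-y_{n+1}\ge y_n^{1+1/p}/N$. If $p<\infty$, convexity gives
\[
y_{n+1}^{-1/p}\ge y_n^{-1/p}+\frac1{pN},\qquad\text{and so}\qquad y_n\le\Big(1+\frac n{pN}\Big)^{-p}.
\]
If $p=\infty$, we get $y_n\le e^{-n/N}y_0$.

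Choose the constant in \eqref{e:T} so that $AT\ge4N\tau$. For $t\ge T$ we then have $\lfloor At/2\tau\rfloor\ge Nt/T$, and hence
\begin{equation}\label{e:infty2}
\|P_{s,s+At}f\|\le\Big(1+\frac t{pT}\Big)^{-p/2}\|f\|_{L^\infty}
\end{equation}
for all bounded mean-zero $f$. When $p=\infty$, the same bound holds with $\|f\|$ on the right, and by density $\tdis\le2T$.

If $|f|\le1$ and $\bar f=\int f\,d\mu$, then
\[
\langle\varphi_{s+t}-1,f\rangle=\langle\varphi_s-1,P_{As,As+At}(f-\bar f)\rangle .
\]
Together with \eqref{e:infty2}, this proves \eqref{e:warm}.

For \eqref{e:cold}, let $z\ge16$ be $16$ times the bound in Lemma~\ref{l:density}. Wait for time $r^2/\kappa$, and then apply \eqref{e:warm} with $t=pT(z^{1/p}-1)\ge T\ln z\ge T$. The resulting $L^1(\mu)$ distance is at most $1/2$. \qed

\section{Energy decay (Proposition \ref{p:decay})}\label{s:decay}

All constants in this section are bounded by a fixed polynomial in $d$. We may assume $s=0$ and $f\ne0$. Put
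\[
\theta_t=P_{t,2\tau}f,\qquad y=\|f\|^2\le1,\qquad E=y-\|\theta_0\|^2=2\nu\int_0^{2\tau}\|\nabla\theta_t\|^2\,dt .
\]
We will show that when $E$ is small, $\theta$ is nearly constant along most trajectories of $v$. Mixing then forces $\theta$ to be small.

Fix $a\in[0,\tau]$. Let $x_a$ have law $\mu$ and be independent of $W$. Set $x_t=\Phi_{a,t}(x_a)$ and $w=\theta_a(x_a)$, so that $|w|\le1$ and $\E w^2\le y$. For an interval $I=[s,s+h]\subseteq[a,a+\tau]$, define
\[
\Delta_I=\theta_{s+h}(x_{s+h})-\theta_s(x_s).
\]
Let $q=\min\{p,2\}$ and $\Lambda=C_0p'Ly^{-1/p}$, where $C_0>1$ is a large constant. Since $L\tau\ge1$, we have $\Lambda\tau>1$.

\begin{lemma}\label{l:interval}
For each $I$ there is an event, on which we call $I$ \emph{good}, that is empty when $\Lambda h>1$ and satisfies the following. Calling $I$ \emph{bad} on the complement,
\begin{gather}
\Prob(I\text{ bad})\le2(\Lambda h)^q,\qquad \E[w^2\one_{I\text{ bad}}]\le2y\min\{1,(\Lambda h)^q\},\label{e:bad}\\
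\E[\Delta_I^2\one_{I\text{ good}}]\le C\big(\|\theta_{s+h}\|^2-\|\theta_s\|^2+\nu h\|\nabla\theta_{s+h}\|^2\big).\label{e:good}
\end{gather}
\end{lemma}

We first deduce the proposition from this lemma.

\begin{proof}[Proof of Proposition~\ref{p:decay}]
Let $\mathcal D_j$ be the partition of $[a,a+\tau]$ into $2^j$ equal intervals. Since $q>1$, the probability that $\mathcal D_j$ contains a bad interval tends to $0$. So, almost surely, the maximal good dyadic intervals form a finite partition of $[a,a+\tau]$. The whole interval is bad, so each member $I$ of this partition has a bad parent $\hat I$.

Let $S_j(a)$ be the sum of the right side of \eqref{e:good} over $I\in\mathcal D_j$. Since $\Delta_I$ is additive, the Cauchy--Schwarz inequality gives
\begin{align*}
\E|w\Delta_{[a,a+\tau]}|&\le\sum_{j\ge1}\sum_{I\in\mathcal D_j}\E\big[|w|\one_{\hat I\text{ bad}}\,|\Delta_I|\one_{I\text{ good}}\big]\\
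&\le\sum_{j\ge1}\Big(2^{j+1}y\min\{1,(2^{1-j}\Lambda\tau)^q\}\Big)^{1/2}S_j(a)^{1/2}.
\end{align*}
In $S_j(a)$ the energy differences telescope. Each of the $2^j$ gradient terms has average at most $C2^{-j}E$ over $a\in[0,\tau]$. Hence the average of $S_j(a)$ is at most $CE$. The coefficients in the last sum grow like $2^{j/2}$ until $2^j\approx\Lambda\tau$, and then decay like $2^{-j(q-1)/2}$. As $1/(q-1)\le p'$, we obtain
\begin{equation}\label{e:chain}
\frac1\tau\int_0^\tau\E|w\Delta_{[a,a+\tau]}|\,da\le Cp'\sqrt{y\Lambda\tau E}.
\end{equation}

On the other hand, \eqref{e:mix} gives
\begin{align*}
y-E\le\|\theta_a\|^2&=\langle\theta_{a+\tau}\circ\Phi_{a,a+\tau},\theta_a\rangle-\E[w\Delta_{[a,a+\tau]}]\\
&\le De^{-\gamma\tau}\|\nabla\theta_{a+\tau}\|\,\|\nabla\theta_a\|+\E|w\Delta_{[a,a+\tau]}| .
\end{align*}
By the choice of $\tau$ we have $De^{-\gamma\tau}\le\nu L/\gamma^2\le\nu L\tau^2$. Averaging over $a$ and using \eqref{e:chain} yields
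\[
y\le(1+L\tau)E+Cp'\sqrt{y\Lambda\tau E}.
\]
Therefore $y\le C(p')^2\Lambda\tau E\le Ny^{-1/p}E$, as required.
\end{proof}

\subsection{The maximal function}
Let $Mg(x)$ be the supremum of the Lebesgue averages of $|g|$ over the balls $B(x,r)$ with $r\le r_0$. For $m>1$, the Hardy--Littlewood maximal operator has norm at most $Cd\,m'$ on $L^m(dx)$ \cite{SS}. By the definition of $r_0$,
\begin{equation}\label{e:harnack}
\rho_\infty(x)\le e\rho_\infty(z)\qquad\text{when }|x-z|\le r_0 .
\end{equation}
Thus $\rho_\infty^{1/m}Mg\le eM(\rho_\infty^{1/m}g)$, and
\begin{equation}\label{e:max}
\|Mg\|_{L^m(\mu)}\le Cm'\|g\|_{L^m(\mu)} .
\end{equation}

Let $r_1=r_0/(d+1)$. If $x,z$ are Lebesgue points of $g\in W^{1,1}$ with $|x-z|\le r_1$, we have the classical inequality
\begin{equation}\label{e:lusin}
|g(x)-g(z)|\le(d+3)|x-z|\big(M\nabla g(x)+M\nabla g(z)\big).
\end{equation}
To check the constant, take $R=d|x-z|$. The average of $g$ on $B(x,R)$ differs from $g(x)$ by at most $RM\nabla g(x)$, and similarly at $z$. The two averages differ by at most $(1+1/d)^d|x-z|M\nabla g(x)$.

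\subsection{The estimate on one interval (Lemma \ref{l:interval})}

\begin{proof}[Proof of Lemma~\ref{l:interval}]
If $\Lambda h>1$, declare $I$ bad; both estimates are then trivial. Assume $\Lambda h\le1$. The hypothesis on $A$ says that $\nu\le Lr_0^2$, so $\nu h\le r_0^2$.

Let $Y$ solve \eqref{e:Y} on $I$ with $Y_s=x_s$. Both $x_t$ and $Y_t$ have law $\mu$ for every $t\in I$. Lift the paths to $\R^d$, and define
\begin{gather*}
\xi=\sup_{t,t'\in I}\Big|Y_{t'}-Y_t-\int_t^{t'}v_r(Y_r)\,dr\Big|,\\
B=(d+3)\int_I\big(M\nabla v_t(x_t)+M\nabla v_t(Y_t)\big)\,dt .
\end{gather*}
Call $I$ good if $B\le1$ and $\xi\le r_1/3$.

By \eqref{e:Y}, $\xi$ is at most the oscillation of $\sqrt{2\nu}\,W$ on $I$, plus $\nu h/r_0\le\sqrt{\nu h}$. The definition of $\xi$ is unchanged when time is reversed and $v$ changes sign. Applying the same bound to the reversed process, we find that both
\begin{equation}\label{e:xi}
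\E[\xi^4\mid x_a]\le C(\nu h)^2\qquad\text{and}\qquad\E[\xi^4\mid Y_{s+h}]\le C(\nu h)^2 .
\end{equation}

If $C_0$ is large, the first of these gives
\[
\Prob(\xi>r_1/3\mid x_a)\le C(Lh)^2\le(\Lambda h)^2 .
\]
Also, \eqref{e:max} gives $\|B\|_{L^p(\Prob)}\le y^{1/p}\Lambda h$. So $\Prob(B>1)\le y(\Lambda h)^p$ if $p<\infty$, and $\Prob(B>1)=0$ if $p=\infty$. Since $|w|\le1$ and $\E w^2\le y$, this proves \eqref{e:bad}.

Now suppose $I$ is good. As long as $|Y-x|\le r_1$, inequality \eqref{e:lusin} for $v$ and Gr\"onwall's lemma give $|Y_t-x_t|\le e\xi<r_1$. By continuity this bound holds on all of $I$. Applying \eqref{e:lusin} to $\theta_{s+h}$, and writing $G=M\nabla\theta_{s+h}$, we get
\[
|\Delta_I|\le|\theta_{s+h}(Y_{s+h})-\theta_s(Y_s)|+C\xi\big(G(x_{s+h})+G(Y_{s+h})\big).
\]
Since $\theta_t(Y_t)$ is a martingale, the first term has second moment $\|\theta_{s+h}\|^2-\|\theta_s\|^2$. By \eqref{e:xi} and \eqref{e:max}, the second has second moment at most $C\nu h\|\nabla\theta_{s+h}\|^2$. This proves \eqref{e:good}.
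\end{proof}

\section{The transition density (Lemma \ref{l:density})}\label{s:density}

We use Nash's argument, as in \cite{CKRZ,CFIN}, restricted to scales below $r_0$.

\begin{proof}[Proof of Lemma~\ref{l:density}]
Let $\varphi$ be a probability density with respect to $\mu$. For $R\le r_0$, let $\varphi^R(x)$ be its Lebesgue average on $B(x,R)$. By \eqref{e:harnack}, $\|\varphi-\varphi^R\|^2\le eR^2\|\nabla\varphi\|^2$. Since $\rho_\infty\ge e^{-\osc/\kappa}$, we also have $\varphi^R\le bR^{-d}$, where $b=e^{\osc/\kappa}/\omega_d$ and $\omega_d$ is the volume of the unit ball. Writing $\|\varphi\|^2=\langle\varphi,\varphi-\varphi^R\rangle+\langle\varphi,\varphi^R\rangle$, we deduce
\[
\|\varphi\|^2\le eR^2\|\nabla\varphi\|^2+2bR^{-d}.
\]
The function $y(t)=\|\varphi_{s+t}\|^2$ is finite for $t>0$, because the drift is bounded. It satisfies $y'=-2\kappa\|\nabla\varphi_{s+t}\|^2$. While $y\ge4br_0^{-d}$, we may take $R=(4b/y)^{1/d}$ and obtain
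\[
y'\le-\frac\kappa e(4b)^{-2/d}y^{1+2/d}.
\]
Hence $y(t)\le4b\max\{r_0^{-d},(ed/2\kappa t)^{d/2}\}$. Now take $t=r^2/\kappa$.
\end{proof}

\section{Drifts of polynomial size (Theorem \ref{t:poly})}\label{s:poly}

We first construct a flow that mixes the Lebesgue measure. We use random shears of Pierrehumbert type and study the motion of pairs of points, following \cite{DKK,BBP,BCG}. The flow will fix the origin, which is needed in Section~\ref{s:sharp}. Write $B_s=B(0,s)$.

\begin{lemma}\label{l:mixer}
There are $\sigma\in(0,1)$ and a random divergence-free field $u$ on $\T^d$, i.i.d.\ on the time intervals $[n,n+1)$, with the following properties. Its spatial derivatives have deterministic bounds, and $u_t(0)=0$. Let $\Psi$ be its flow, and put
\[
\cW(x,y)=|x|^{-\sigma}+|y|^{-\sigma}+|x-y|^{-\sigma}.
\]
Then, for all integers $n\ge0$ and all $F$ with $|F|\le\cW$,
\begin{gather}
\E|\Psi_{0,n}x|^{-\sigma}\le|x|^{-\sigma}+C,\label{e:avoid}\\
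\Big|\E F(\Psi_{0,n}x,\Psi_{0,n}y)-\iint F\Big|\le Ce^{-cn}\cW(x,y).\label{e:two}
\end{gather}
Moreover, for all small $s$ there is a divergence-free field $u^{(s)}$ that vanishes on $B_s$, equals $u$ outside $B_{2s}$, and is Lipschitz uniformly in $s$.
\end{lemma}

For a volume preserving map $\Phi$, let $\cC(\Phi)$ be the supremum of $\int(f\circ\Phi)g\,dx$ over mean-zero $f,g$ with $\|\nabla f\|_{L^2(dx)},\|\nabla g\|_{L^2(dx)}\le1$. The next lemma gives one realization that mixes at the same rate from every starting time.

\begin{lemma}\label{l:select}
\begin{enumerate}
\item Let $\eta\le1$. If a random volume preserving map $\Phi$ satisfies $|\E F(\Phi x,\Phi y)-\iint F|\le C\eta\cW(x,y)$ whenever $|F|\le1$, then $\E\,\cC(\Phi)\le C'\eta^{1/(2d+2)}$.
\item Let $\omega_0,\omega_1,\dots$ be independent. For $m\le n$ let $Z_{m,n}\ge0$ be a function of $\omega_m,\dots,\omega_{n-1}$ with $\E Z_{m,n}\le Ce^{-3c(n-m)}$. Then there is a realization for which $Z_{m,n}\le C'e^{-c(n-m)}$ for all $m\le n$.
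\end{enumerate}
\end{lemma}

Given these lemmas, we prove Theorem~\ref{t:poly} by conjugating with a transport map. This device was used for maps in \cite[Section 5]{CFIN} and for flows in \cite{FLLX}. We choose the triangular map of \cite{Ros}, because its derivatives are polynomial in $1/\kappa$.

\begin{proof}[Proof of Theorem~\ref{t:poly}]
By the two lemmas, some realization of $u$ satisfies $\cC(\Psi_{s,s+t})\le Ce^{-\gamma t}$ for all integers $s,t\ge0$. Since $u$ is Lipschitz, the same holds for real $s,t\ge0$.

Let $m_i(x_1,\dots,x_i)$ be the marginal of $\rho_\infty$ in the first $i$ variables, with $m_0=1$. Define
\[
\rho_i=\frac{m_i}{m_{i-1}},\qquad\psi_i(x)=\int_0^{x_i}\rho_i(x_1,\dots,x_{i-1},z)\,dz .
\]
Then $\psi$ is a $C^2$ diffeomorphism of $\T^d$ with $\det D\psi=\rho_\infty$. For $k\le2$, the bound $|\nabla^k\rho_\infty|\le C\kappa^{-k}\rho_\infty$ passes to each $m_i$, and then to each $\rho_i$. Since $\rho_i$ has integral $1$ in $x_i$,
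\[
\rho_i\le1+\int_0^1|\partial_i\rho_i|\,dx_i\le C/\kappa .
\]
Thus $|D\psi|\le C\kappa^{-1}$ and $|D^2\psi|\le C\kappa^{-2}$. Set
\[
v=(D\psi)^{-1}\,u\circ\psi=\rho_\infty^{-1}\operatorname{adj}(D\psi)\,u\circ\psi .
\]
Its flow is $\psi^{-1}\circ\Psi\circ\psi$, which preserves $\mu$. A change of variables gives \eqref{e:mix} with $D=C\|(D\psi)^{-1}\|_{L^\infty}^2\le e^{C/\kappa}$. The formula for $v$ also gives $\rho_\infty(|v|+|\nabla v|)\le C\kappa^{-d}$. As $\int\rho_\infty^{-\kappa}\,dx\le e^{\osc}$, the bound in $L^{1+\kappa}(\mu)$ follows.

Apply Theorem~\ref{t:main} with $p=1+\kappa$, $A=\kappa^{-d-5}$ and $L=C\kappa^{-d}$. If this $C$ is large, the conditions on $L$ and $A$ hold. Since $p'\le2/\kappa$, we get $T\le C\kappa^{-3}\kappa^{-d}\kappa^{-2}/A=C$. The last assertion now follows from \eqref{e:warm} for $t\ge T$, and from $L^1$ contraction for $t\le T$.
\end{proof}

\subsection{The random flow (Lemma \ref{l:mixer})}
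We use Harris' theorem in the following form \cite{HM}. Suppose a Markov kernel $\mathcal P$ satisfies $\mathcal P\cW\le(1-\eta)\cW+b$ with $0<\eta<1$. Suppose also that, for some $R>2b/\eta$, the measures $\mathcal P(z,\cdot)$ with $\cW(z)\le R$ dominate a common nonzero measure. Then $\mathcal P$ has a unique invariant probability measure $\pi$, and $|\mathcal P^nF-\pi(F)|\le Ce^{-cn}(1+\cW)$ whenever $|F|\le1+\cW$.

\begin{proof}[Proof of Lemma~\ref{l:mixer}]
\emph{Step 1: the drift condition.} Choose $j\in\{1,\dots,d\}$ and $\alpha\in[0,1]$ uniformly. With indices taken modulo $d$, consider the shear
\[
K_0\big(\sin2\pi(x_j-\alpha)+\sin2\pi\alpha\big)\mathbf e_{j+1}.
\]
Its time one map $S$ satisfies $DS(x)h=h+2\pi K_0\cos(2\pi(x_j-\alpha))h_j\mathbf e_{j+1}$. Recall that
\[
\int_0^1\ln|a+b\cos2\pi\alpha|\,d\alpha\ge\ln\frac{\max\{|a|,|b|\}}2 .
\]
Given a unit vector $h$, pick $k$ with $|h_k|\ge d^{-1/2}$. Apply this inequality to coordinate $k$ of $DS(x)h$ if $j\ne k$, and to coordinate $k+1$ if $j=k$. For large $K_0$ we obtain
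\[
\E\ln|DS(x)h|\ge d^{-1}\ln(2\pi K_0)-\ln(2\sqrt d)\ge1 .
\]
The logarithm on the left is bounded, so $\E|DS(x)h|^{-\sigma}\le1-\sigma/2$ for some small $\sigma$. Using Taylor's formula when $x,y$ are close, and the Lipschitz bound on $S^{-1}$ otherwise, we find $b$ such that
\begin{equation}\label{e:lyap}
\E|Sx-Sy|^{-\sigma}\le(1-\sigma/3)|x-y|^{-\sigma}+b .
\end{equation}

\emph{Step 2: minorization.} Fix $x_*,y_*$ such that $0,x_*,y_*$ are distinct. If $0,x,y$ are distinct, we can move $(x,y)$ to $(x_*,y_*)$ along smooth paths that keep the three points distinct, since $d\ge2$. This motion is realized by a smooth divergence-free field supported in two small moving balls. The set $\{\cW\le25b/\sigma\}$ is compact. So, for a small fixed $\eta$, finitely many such fields suffice to bring each of its points into $B(x_*,\eta)\times B(y_*,\eta)$.

Run one of these fields, chosen uniformly. Then translate $B(x_*,\eta)$ and $B(y_*,\eta)$ by independent uniform vectors in $B_{2\eta}$, using divergence-free fields supported within $4\eta$ of $x_*$ and $y_*$. Perform both stages in unit time, and call the result a \emph{steering step}. For every pair in $\{\cW\le25b/\sigma\}$, its law after a steering step dominates a fixed multiple of the Lebesgue measure on $B(x_*,\eta)\times B(y_*,\eta)$.

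\emph{Step 3: conclusion.} On each unit time interval, let $u$ be a steering step with a small probability, and a shear otherwise. Steering steps are uniformly bi-Lipschitz. So if this probability is small enough, \eqref{e:lyap} holds for $\Psi_{0,1}$ with $\sigma/4$ in place of $\sigma/3$. The origin is fixed, so this gives \eqref{e:avoid}. It also gives $\mathcal P\cW\le(1-\sigma/4)\cW+3b$ for the two-point kernel $\mathcal P$. The Lebesgue measure is invariant, and Harris' theorem yields \eqref{e:two}.

Steering steps vanish near $0$, and need no modification in $u^{(s)}$. Near $0$, each shear is the skew gradient, in the $x_j$-$x_{j+1}$ plane, of a smooth function that vanishes to second order at $0$. Multiplying this function by a cutoff at scale $s$ produces $u^{(s)}$.
\end{proof}

\subsection{Choosing a realization (Lemma \ref{l:select})}

\begin{proof}[Proof of Lemma~\ref{l:select}]
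(1) Let $f_k(x)=e^{2\pi ik\cdot x}$. Apply the hypothesis to the real and imaginary parts of $f_k(x)\overline{f_k(y)}$. Since $\cW$ is integrable, we get $\E|\int(f_k\circ\Phi)f_{k'}\,dx|^2\le C\eta$ for $k\ne0$. Splitting the test functions at frequency $n\ge1$ gives $\E\,\cC(\Phi)\le C(n^d\sqrt\eta+1/n)$. Now optimize in $n$.

(2) We use the method of conditional expectations. Let $\E_k$ denote integration in $\omega_k,\omega_{k+1},\dots$, and put
\[
H_k=\sum_{m\le k}e^{-c(k-m)}\sum_{n\ge k}e^{2c(n-m)}\E_kZ_{m,n}.
\]
This is a function of $\omega_0,\dots,\omega_{k-1}$. The terms with $m=k$ sum to at most $C_1=C/(1-e^{-c})$. Hence $H_0\le C_1$ and $\E_kH_{k+1}\le e^{-c}H_k+C_1$. Choose the $\omega_k$ successively so that $H_{k+1}\le e^{-c}H_k+C_1$. Then $H_k$ is bounded, and $e^{c(k-m)}Z_{m,k}\le H_k$.
\end{proof}

\section{Optimality of the rates (Theorem \ref{t:sharp})}\label{s:sharp}

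Here $U=0$, $\kappa=1$ and $\nu=1/A$, and constants may depend on $d$ and $p$. We switch off the field $u$ of Lemma~\ref{l:mixer} in a small ball. Fine shears push all deterministic trajectories out of this ball in time $O(\ln A)$, which preserves exponential mixing. The diffusion averages these shears out, and remains in the ball for much longer.

\subsection{The construction}
For a large integer $\ell$, define
\begin{gather*}
\eps=e^{-\ell},\qquad R=(\eps\ell^2)^{\frac p{2p+d}},\qquad\lambda=\frac{\eps\ell}R,\\
\delta=\begin{cases}R&p<\infty,\\ \eps^{1/3}&p=\infty,\end{cases}\qquad r=\sqrt\delta,\qquad Q=\operatorname{diag}\Big(\frac R\delta,\frac\delta R,1,\dots,1\Big).
\end{gather*}
When $p=\infty$ this means $R=\ell\sqrt\eps$. Note that
\[
\lambda\le R\le\delta\le\delta^2/R\le r/\ell,\qquad c\ell\le\ln(1/\delta)\le\ell/2,\qquad\eps/\lambda^2=R^{-d/p}.
\]
Let $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$. Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. We use three operations, each generated by divergence-free fields that vanish outside $B_r$.

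\smallskip
\emph{Expulsion (duration $\ell$).} Choose $\varrho\in[2\delta,3\delta]$ and a unit vector $\mathbf e$, uniformly and independently. For a function $a$ of $s=|x|$, the field
\[
w_a(x)=a(s)\mathbf e+\frac{sa'(s)}{d-1}\Big(\mathbf e-\frac{(\mathbf e\cdot x)x}{s^2}\Big)
\]
is divergence free. Take
\[
a(s)=(s-\varrho)\big(1-\chi(s/2\delta)\big)\chi(s/r),\qquad\tilde a(s)=a(s)\chi(s/8\delta).
\]
Run $w_a$ for time $t_*=\frac14\ln(1/\delta)$, then $-w_{\tilde a}$ for time $t_*$, and rest until time $\ell$. Both fields vanish on $B_\delta$. They are uniformly Lipschitz, since the $k$-th derivatives of $a$ and $\tilde a$ are $O(s^{1-k})$.

\smallskip
\emph{Kick with phase $\alpha$ (duration $3\ell$).} For time $\ell$, run the squeezing field
\[
\ell^{-1}\ln(\delta/R)\,\nabla^\perp\big(x_1x_2\chi(|x|/r)\big).
\]
It is uniformly Lipschitz, and moves $B_{26\delta}$ linearly, ending with the map $Q$. Next, for $t\in[0,\ell]$, run
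\begin{equation}\label{e:shear}
\nabla^\perp\Big[\eps\,m(t/\ell)\cos\Big(\frac{x_2}\lambda+\alpha\Big)\chi\Big(\frac{|Q^{-1}x|}{26\delta}\Big)\Big],
\end{equation}
where $m\in C_c^\infty(0,1)$ is fixed, nonnegative, and has integral $10$. Finally, undo the squeeze.

On $QB_{13\delta}$ the field \eqref{e:shear} is the shear $(R/\ell)m(t/\ell)\sin(x_2/\lambda+\alpha)\mathbf e_1$. So the complete kick fixes every point outside $B_{26\delta}$, and acts by
\begin{equation}\label{e:kick}
x\mapsto x+10\delta\sin\Big(\frac{\delta x_2}{R\lambda}+\alpha\Big)\mathbf e_1\qquad\text{for }|x|\le3\delta .
\end{equation}
The gradient of \eqref{e:shear} is $O(\eps/\lambda^2)=O(R^{-d/p})$ on a set of volume $O(\delta^d)$. It is therefore uniformly bounded in $L^p$. In the variables $t/\ell$ and $(x_1/R,x_2/\lambda,x_3/\delta,\dots,x_d/\delta)$, this field is uniformly Lipschitz and runs for unit time. Hence its flow maps have bi-Lipschitz constant at most $C\delta/\lambda\le e^{C\ell}$.

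\smallskip
\emph{Confinement (duration $\ell$).} Run
\[
\nabla^\perp\Big[\frac\delta2x_2\,\phi\Big(\frac{2x_1}\delta\Big)\chi\Big(\frac{|x|}{2\delta}\Big)\Big].
\]
If $p<\infty$ we take $\phi=0$. If $p=\infty$ we take a smooth $\phi$ such that
\[
\|\phi\|_{C^2(\R)}\le1,\qquad\phi(z)=\frac K{\ell^2}\,\frac z{1-z^2}\quad\text{when }1-z^2\ge\ell^{-1/4}.
\]
For any fixed $K$ this is possible once $\ell$ is large. The field is Lipschitz uniformly in $\ell$ and $K$. Its first component imitates the drift of a Brownian motion conditioned to stay in an interval.

\smallskip
Let $J$ be a large integer. A \emph{period with parameter $\ell$} has two phases.
\begin{enumerate}
\item The first phase lasts for time $10\ell$. Outside $B_r$ we run $u^{(r)}$. Inside $B_r$ we perform, in order, an expulsion, a kick with phase $0$, an expulsion, a kick with phase $\pi/2$, an expulsion, and a confinement.
\item The second phase lasts for time $J\ell$, and we run $u^{(\delta)}$.
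\end{enumerate}
All random choices are independent. Define $v$ by running $\lceil e^\ell\rceil$ periods with parameter $\ell$, for each of $\ell=\ell_0,\ell_0+1,\dots$ in turn. Then $v$ is bounded and divergence free, and $\sup_t\|\nabla v_t\|_{L^p}<\infty$. We choose $J$ first, then $K$, and $\ell_0$ last.

\begin{lemma}\label{l:vmix}
There is $J$ such that, for every $K$ and all sufficiently large $\ell_0$, some realization of $v$ is exponentially mixing.
\end{lemma}

\begin{lemma}\label{l:trap}
Given $J$, there are $K$ and $c>0$ such that the following holds for all large $\ell$, all $\nu\in[\eps/e,\eps]$, and every realization of $v$. Count time from the start of the first period with parameter $\ell$.
\begin{enumerate}
\item If $p<\infty$ and $|Y_0|\le0.9^{1/d}\delta$, then $\Prob(Y_{cR^2/\eps}\in B_\delta)\ge0.9$.
\item If $p=\infty$ and $Y_0=0$, then $\Prob(Y_{c\ell^3}\in B_r)\ge0.8$.
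\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Take $v$ from Lemma~\ref{l:vmix}, and let $\ell=\lfloor\ln A\rfloor$. Suppose $p<\infty$, and let $f=\one_{B_\delta}$. With time counted as in Lemma~\ref{l:trap}, we have $\|P_{0,cR^2/\eps}f\|\ge0.8\|f\|$. The mean of $f$ is $o(\|f\|)$, so $A\tdis\ge cR^2/\eps$. This gives $\tdis\ge c'R^2$, as claimed. If $p=\infty$, then $|B_r|\to0$, and Lemma~\ref{l:trap} gives $A\tmix\ge c\ell^3$.
\end{proof}

\subsection{Exponential mixing (Lemma \ref{l:vmix})}

\begin{proof}[Proof of Lemma~\ref{l:vmix}]
Call a point \emph{far} if $|x|\ge\delta^{15/16}$.

\emph{Step 1: one expulsion.} We claim that for every $x$, except with probability $e^{-c\ell}$, one of the following happens. Either $|x|\le3\delta$ and the expulsion fixes $x$, or the image of $x$ is far.

If $|x|\le\varrho$, the first alternative holds, because $\overline{B_\varrho}$ is invariant and $w_a=w_{\tilde a}$ there. Otherwise let $\eta=\delta^{1/(40d)}$ and $z=\mathbf e\cdot x/|x|$. After discarding an event of probability $C\sqrt\eta$, we may assume that initially $s-\varrho\ge\eta\delta$ and $z\ge-1+\eta$.

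Follow the flow of $w_a$. We have $|\dot s|\le s$. So if $s\ge r/2$ at some time, then at the end $s\ge re^{-t_*}/2=\delta^{3/4}/2$, and the point is far. If instead $s<r/2$ throughout, then
\[
\frac d{dt}\ln(s-\varrho)=z,\qquad\dot z=\Big(\frac{s-\varrho}s+\frac1{d-1}\Big)(1-z^2)\ge\frac{1-z^2}d .
\]
Thus $z\ge1/2$ after time $d\ln(1/\eta)=t_*/10$, and $\int_0^{t_*}z\,dt\ge7t_*/20$. At the end we have
\[
s-\varrho\ge\eta\delta^{1-7/80}\ge\delta^{74/80}\ge\delta^{15/16}.
\]
The field $w_{\tilde a}$ does not move far points, so the claim follows.

\emph{Step 2: the first phase.} Let $H$ be the flow map of the first phase. We claim that for every $x$,
\begin{equation}\label{e:far}
\Prob(Hx\text{ is not far})\le3e^{-c\ell}.
\end{equation}
Points outside $B_r$ stay outside $B_r$. For $x\in B_r$, assume that the conclusion of Step 1 holds at all three expulsions. Kicks and confinement fix far points. So once the second alternative occurs, it occurs at each later expulsion, and $Hx$ is far. The first alternative cannot occur three times: by \eqref{e:kick}, one of the two kicks would move the point by at least $10\delta/\sqrt2>6\delta$. This proves \eqref{e:far}.

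\emph{Step 3: a full period.} Let $\Gamma$ be the flow map of a period. Put $\cV(x,y)=|x-y|^{-\sigma\vartheta}$, where $\vartheta\in(0,1)$ will be chosen below. We claim that
\begin{equation}\label{e:contract}
|\E F(\Gamma x,\Gamma y)|\le e^{-\vartheta\ell/2}\cV(x,y)\qquad\text{if }|F|\le\cV\text{ and }\iint F=0 .
\end{equation}

Let $\Psi$ be the flow map of the unmodified field $u$ during the second phase. Let $\mathcal A$ be the event that $x'=Hx$ and $y'=Hy$ are both far. The map $H$ has bi-Lipschitz constant at most $e^{C\ell}$. So on $\mathcal A$ we have $\cW(x',y')\le e^{C_1\ell}|x-y|^{-\sigma}$, with $C_1$ independent of $J$ and $K$.

Condition on $H$, and let $\pi$ be the total variation measure of the difference between the law of $(\Psi x',\Psi y')$ and the Lebesgue measure. Its mass is at most $2$, and \eqref{e:two} gives $\int\cW\,d\pi\le Ce^{-cJ\ell}\cW(x',y')$. Fix $J$ with $cJ\ge C_1+1$. Since $\cV\le\cW^\vartheta$, H\"older's inequality yields
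\begin{equation}\label{e:mainterm}
|\E[\one_{\mathcal A}F(\Psi x',\Psi y')]|\le Ce^{-\vartheta\ell}\cV(x,y).
\end{equation}

Let $\mathcal A'\subseteq\mathcal A$ be the event that, in addition, the $u$-trajectories of $x'$ and $y'$ avoid $B_{2\delta}$. On $\mathcal A'$ we have $(\Gamma x,\Gamma y)=(\Psi x',\Psi y')$. Since $u$ is Lipschitz and vanishes at $0$, a trajectory that meets $B_{2\delta}$ lies in $B_{C\delta}$ at some integer time. By \eqref{e:far}, \eqref{e:avoid} and Markov's inequality,
\[
1-\Prob(\mathcal A')\le6e^{-c\ell}+CJ\ell\,\delta^{\sigma/16}\le e^{-c_2\ell}.
\]
Both $\Gamma$ and $\Psi\circ H$ have bi-Lipschitz constant at most $e^{C_2\ell}$. Therefore
\[
\E|F(\Gamma x,\Gamma y)-\one_{\mathcal A}F(\Psi x',\Psi y')|\le2e^{(C_2\vartheta-c_2)\ell}\cV(x,y).
\]
Choose $\vartheta\le c_2/(C_2+1)$. Together with \eqref{e:mainterm}, this proves \eqref{e:contract} for large $\ell$.

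\emph{Step 4: all times.} The two-point kernels preserve Lebesgue integrals, so \eqref{e:contract} can be iterated over consecutive periods. By Lemma~\ref{l:select}(1), $\E\,\cC(\Phi_{m,n})\le Ce^{-c(n-m)}$ whenever $m\le n$ are endpoints of periods. Apply Lemma~\ref{l:select}(2) to
\[
Z_{m,n}=\cC(\Psi_{m,n})+\one_{\{m,n\text{ are endpoints}\}}\,\cC(\Phi_{m,n}),
\]
where $\omega_k$ collects the random choices made at time $k$. We obtain a realization for which both terms decay exponentially in $n-m$.

Now let $s<t$ be real, let $\ell$ be the parameter in use at time $t$, and let $J'$ be a large constant. Suppose first that $t-s\ge J'\ell$. The two incomplete periods in $[s,t]$ have length $O(\ell)$ and bi-Lipschitz constants at most $e^{C\ell}$. Hence
\[
\cC(\Phi_{s,t})\le Ce^{C\ell-c(t-s)}\le Ce^{-c(t-s)/2}.
\]
Suppose instead that $t-s\le J'\ell$. Only the parameters $\ell-1$ and $\ell$ occur in $[s,t]$, so $v=u$ outside $B_{Cr}$. Thus $\Phi_{s,t}=\Psi_{s,t}$ outside a set of volume at most $C\ell r^d\le e^{-c\ell}$. The H\"older and Sobolev inequalities give
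\[
\cC(\Phi_{s,t})\le\cC(\Psi_{s,t})+Ce^{-c'\ell}\le Ce^{-c''(t-s)}.
\]
This proves \eqref{e:mix}.
\end{proof}

\subsection{Trapping the diffusion (Lemma \ref{l:trap})}

\begin{proof}[Proof of Lemma~\ref{l:trap}]
All times considered are less than $e^\ell$, so the parameter remains $\ell$. Let $Q_t=\operatorname{diag}(1/q_t,q_t,1,\dots,1)$ be the squeeze in force at time $t$. Here $1\le q_t\le\delta/R$, and $q_t=1$ outside the kicks. Put $\hat Y_t=Q_t^{-1}Y_t$. We compute up to the first exit of $\hat Y$ from $B_\delta$. Until then $Y\in B_{r/2}$, and only the shears \eqref{e:shear} and the confinements contribute to the drift of $\hat Y$.

We remove the shears with a corrector. During a shear, with $t$ counted from its start, set
\[
\zeta=\frac2\delta\hat Y^1+\frac{2\lambda^2}{\nu\ell}\,m(t/\ell)\sin\Big(\frac{Y^2}\lambda+\alpha\Big),
\]
where superscripts denote coordinates. At all other times set $\zeta=2\hat Y^1/\delta$. Let $\beta=\eps/R^2\le\ell^{-2}$. The corrector is $O(\beta\ell)=O(1/\ell)$, and it vanishes at both ends of each shear.

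During a shear, $dY^2=\sqrt{2\nu}\,dW^2$. So the It\^o term of the corrector cancels the drift $(2/\ell)m\sin(Y^2/\lambda+\alpha)$ of $2\hat Y^1/\delta$. Let $\iota(t)$ be the indicator of the confinement times. We obtain
\begin{gather}
d\zeta=\big(b_t-\iota\phi(\zeta)\big)\,dt+d\mathcal M_t,\qquad|b_t|\le C\beta,\qquad d\langle\mathcal M\rangle_t\le C\beta\,dt,\label{e:zeta}\\
d\hat Y^2=\iota\phi'(\zeta)\hat Y^2\,dt+\sqrt{2\nu}\,q_t^{-1}dW^2,\qquad d\hat Y^i=\sqrt{2\nu}\,dW^i\quad(i\ge3),\label{e:others}
\end{gather}
where $\mathcal M$ is a continuous martingale and $C$ is independent of $K$.

\emph{The case $p<\infty$.} Here $\hat Y=Y$, $\phi=0$ and $\nu\le\beta\delta^2$. By Doob's inequality, for $c\le1$ the stopped process satisfies
\[
\E\sup_{t\le c/\beta}|Y_t-Y_0|^2\le C\delta^2(c+\ell^{-2}).
\]
Taking $c$ small proves the first assertion.

\emph{The case $p=\infty$.} Now $\beta=\ell^{-2}$. We show that confinement keeps $\zeta$ inside $(-1,1)$, while stretching $\hat Y^2$ at an average rate of only $O(\ell^{-2})$.

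Let $G=(1-\zeta^2)^{-1}$. Let $S$ be the smallest of three times: $c\ell^3$, the first time that $G=\ell^{1/4}$, and the first time that $|(\hat Y^2,\dots,\hat Y^d)|=\delta/2$. Up to time $S$ we have $\hat Y\in B_\delta$. The mean of $\iota$ over a period is $\bar\iota=1/(J+10)$, and $I(t)=\int_0^t(\iota-\bar\iota)\,ds$ satisfies $|I|\le\ell$. Define
\[
\mathcal G=G^8+16K\ell^{-2}I(t)\,\zeta^2G^{10}.
\]
For large $\ell$ we have $\mathcal G\ge G^8/2$ up to time $S$.

Confinement contributes $-16K\ell^{-2}\iota\zeta^2G^{10}$ to the drift of $G^8$. The derivative of $I$ replaces $\iota$ by $\bar\iota$ in this term. So, by \eqref{e:zeta} and It\^o's formula, the drift of $\mathcal G$ is at most
\[
\ell^{-2}(C_3-16K\bar\iota\zeta^2)G^{10}+C(K)\ell^{-3}G^{12},
\]
with $C_3$ independent of $K$. Choose $K=(C_3+2)/(8\bar\iota)$. Since $G\le\ell^{1/4}$, the last term is at most $\ell^{-2}G^{10}$ for large $\ell$. Treating $\zeta^2\ge1/2$ and $\zeta^2<1/2$ separately, we see that the drift is at most $\ell^{-2}(C-G^{10})$. As $\mathcal G_0=1$,
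\begin{equation}\label{e:G}
\frac12\E G_S^8+\ell^{-2}\,\E\int_0^SG^{10}\,dt\le1+Cc\ell .
\end{equation}
In particular, $\Prob(G_S=\ell^{1/4})\le C/\ell$.

Let $\Sigma_t=\int_0^t\iota\phi'(\zeta)\,ds$. Up to time $S$ we have $0\le\phi'(\zeta)\le2K\ell^{-2}G^2$. So \eqref{e:G} gives $\E\Sigma_S\le C(1+c\ell)$. Choose $c$ so small that $\Sigma_S\le\ell/12$ with probability at least $0.9$.

By \eqref{e:others}, the processes $e^{-\Sigma}\hat Y^2,\hat Y^3,\dots,\hat Y^d$, stopped at $S$, are martingales with quadratic variation at most $2\eps\ell^3$. Except with probability $C/\ell$, they all stay below $\ell^2\sqrt\eps$ in absolute value. On the intersection of these events,
\[
|\hat Y^i_S|\le\ell^2\eps^{1/2-1/12}=o(\delta)\qquad(i\ge2).
\]
Thus, for large $\ell$, we have $S=c\ell^3$ with probability at least $0.8$. On this event $Y_{c\ell^3}\in B_r$.
\end{proof}

\end{document}
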